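\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}

\title{Flops with No Categorical Counterpart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
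To prove the DK conjecture one flop at a time, one must attach a category to each singular minimal model that appears on the way. We show that no choice which is local on the variety makes all flops into equivalences. In each dimension at least five there is a flop $X\to Y\leftarrow X'$, with $X$ smooth and $K_X=0$, such that no $X'$-linear category is equivalent over $Y$ to $D(X)$. The fibres have dimension at most two, and $X'$ has only ordinary double points. The proof rests on a categorical form of Blanchard's lemma, which forces a divisibility of Hodge numbers.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
We work over $\CC$ and write $D(X)$ for the bounded derived category of coherent sheaves on $X$. Bondal--Orlov and Kawamata proposed that birational maps which preserve the canonical class should preserve this category.

\begin{conjecture}[DK conjecture \cite{BO02,Kaw02}]\label{conj}
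K-equivalent smooth projective varieties are derived equivalent.
\end{conjecture}

Much of the evidence comes from individual flops, such as those of types $D_4$ and $G_2^{\dagger}$ treated by Xie \cite{Xie}. There is a good reason to start with flops: any two birational minimal models are connected by a sequence of them \cite{Kaw08}. But the models in such a sequence can be singular even when its ends are smooth \cite{FS}. One therefore needs a category for every terminal variety, in such a way that flops induce equivalences. Bondal and Orlov suggested categorical resolutions for this purpose \cite[\S5]{BO02}, and Kawamata records the choice of category as an open question \cite[\S4]{Kaw17}.

The usual candidates for a singular variety $X'$ are $D(X')$, $\Perf(X')$, the derived category of a stack or of a sheaf of algebras over $X'$, and an $X'$-linear admissible subcategory of a resolution \cite{Kuz08}. All of them are \emph{$X'$-linear}, meaning that $\Perf(X')$ acts on them. This is what allows one to restrict them to open subsets of $X'$. So the first test of the program is the following.

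\begin{question}\label{q}
Let $X\to Y\leftarrow X'$ be a flop with $X$ smooth. Is there an $X'$-linear category which is $Y$-linearly equivalent to $D(X)$?
\end{question}

If there is, we say that $D(X)$ \emph{lifts to $X'$}. This is the case for threefolds \cite{Bri02} and for flops with one-dimensional fibres over hypersurface double points \cite{VdB04}. It is also the case for toric flops, where one uses a stack over $X'$ \cite{Kaw05}.

\subsection{Main results}
The answer is negative as soon as two-dimensional fibres are allowed. A flop is \emph{elementary} if its relative Picard numbers are one.

\begin{theorem}\label{main}
For every $n\ge5$ there is an elementary flop $X\to Y\leftarrow X'$ of projective $n$-folds with the following properties.
\begin{enumerate}
\item $X$ is smooth. The singularities of $X'$ are, \'etale locally, products of a threefold ordinary double point with $\mathbb{A}^{n-3}$.
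\item The nontrivial fibres of $X\to Y$ are smooth quadric surfaces, and those of $X'\to Y$ are lines.
\item $D(X)$ does not lift to $X'$.
\end{enumerate}
One can choose $X$ with trivial canonical bundle. One can also choose $X$ minimal of general type, with canonical model $Y$.
\end{theorem}

The examples come from a construction that applies to any Fano manifold of index at least two. Let $F\to S$ be a smooth morphism of smooth projective varieties with connected fibres of positive dimension. Suppose that
\[
\omega_{F/S}\cong L^{-r},\qquad r\ge2,
\]
for a relatively ample line bundle $L$. The projective completion $X$ of the vector bundle $(L^{-1})^{\oplus r}$ has a flop $X\to Y\leftarrow X'$, where $X'$ is a bundle of cones over $S\times\PP^{r-1}$. See Section~\ref{flops} for details. For a smooth projective variety $F$, put
\[
h_i(F)=\sum_{p-q=i}h^{p,q}(F).
\]

\begin{theorem}\label{crit}
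For the flop associated with $(F/S,L)$, the following hold.
\begin{enumerate}
\item There is a fully faithful $Y$-linear functor $\Perf(X')\to D(X)$.
\item If $D(X)$ lifts to $X'$, then $r$ divides $h_i(F)$ for all $i$.
\item Suppose that $S$ is a point, that $F$ has Picard number one, and that $r\nmid h_i(F)$ for some $i$. Let $\shC$ be an $X'$-linear category with Serre functor $-\otimes\omega_{X'}[\dim X']$, whose restriction to the smooth locus $U$ of $X'$ is $\Perf(U)$. Then $\shC$ and $D(X)$ are not equivalent even as $\CC$-linear triangulated categories.
\end{enumerate}
\end{theorem}

Part (1) says that $D(X)$ is a categorical resolution of $X'$ in the global sense of \cite{Kuz08}. Part (2) says that this resolution need not be local on $X'$. The divisibility fails for a cubic threefold, where $r=2$ and $h_1=5$. It also fails for every quadric of dimension $r\ge3$, where $h_0$ is $r+1$ or $r+2$. These include the quadrics flopped in \cite{Xie}, here with a different normal bundle.

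We neither prove nor disprove Conjecture~\ref{conj} for flops with both sides smooth. Our results concern its extension to singular varieties, on which the reduction to flops depends. Question~\ref{q} is also not decided here in dimension four.

\subsection{Other related work}
Hu and Schimpf \cite{HS} recently showed that strongly crepant categorical resolutions are neither unique nor minimal. This leaves open the possibility that a suitable choice among them behaves well. Theorem~\ref{main} excludes every choice. Zhang and Zhang \cite{ZZ} disproved the version of Conjecture~\ref{conj} for K-inequalities.

There were numerical reasons to expect difficulty. The cone over a Fano manifold $F$ has stringy Euler number $\chi(F)/r$, and Kuznetsov's crepant resolution of it requires a rectangular Lefschetz decomposition of $D(F)$; see \cite{Kuz08,DD,VdB22}. Physicists have studied related limits without a geometric description under the name of pseudo-hybrid phases \cite{AP}. These observations do not rule out an arbitrary linear category, which may vary from point to point along the singular locus. Controlling that variation is the main part of our proof.

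\subsection{Fibrations of derived categories}
Blanchard's lemma \cite{Bla} states that a connected group acting on a projective variety also acts on the base of any fibration of it. We prove a substitute for fibrations that exist only on the level of the derived category, and deduce the following.

\begin{theorem}\label{fib}
Let a simply connected semisimple group $G$ act on a smooth connected projective variety $X$. Let $U\subset X$ be a nonempty invariant open subset, and let $\varphi\colon U\to Z=G/P$ be an equivariant morphism, where $P$ is parabolic. Suppose that $D(X)$ has a $Z$-linear structure for which the restriction $D(X)\to D(U)$ is $Z$-linear, where $\Perf(Z)$ acts on $D(U)$ through $\varphi^*$. Then the Euler number $\chi(Z)$ divides $h_i(X)$ for all $i$.
\end{theorem}

The $Z$-linear structure is not assumed to be compatible with $G$ outside $U$.

Section~\ref{flops} constructs the flops and proves Theorem~\ref{crit}(1). Theorem~\ref{fib} is proved in Section~\ref{pffib}, and the rest of Theorem~\ref{crit} in Section~\ref{pfcrit}. Section~\ref{minimal} passes to minimal models and proves Theorem~\ref{main}.

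\section{Flops from Fano fibrations}\label{flops}

\subsection{Linear categories}
Categories are idempotent complete and carry dg enhancements, and functors are derived. For a variety $B$, a $B$-linear category is a module over $\Perf(B)$; see \cite{Per}. Its restriction to an open subset $U\subset B$ is
\[
\shC_U=\shC\otimes_{\Perf(B)}\Perf(U).
\]
The functor $\shC\to\shC_U$ is $B$-linear, and it is a Verdier localization up to direct summands.

For smooth projective $X$, the dg endofunctors of $D(X)$ form the category $D(X\times X)$ \cite{Toe}. Composition corresponds to convolution, which we denote by $\star$. The second factor of $X\times X$ is the target. A $B$-linear structure on $D(X)$ is thus an exact monoidal functor $\Perf(B)\to(D(X\times X),\star)$.

\subsection{The construction}
Let $\pi\colon F\to S$, $L$ and $r$ be as in the introduction, and let $V=\CC^r$. Projective bundles parametrize lines, and pullbacks of line bundles are left implicit. Put $\zeta=\shO_{\PP(V)}(1)$ and $E=F\times\PP(V)$, and define
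\[
X=\PP_F(\shO\oplus V\otimes L^{-1}),\qquad W=\PP_E(\shO\oplus L^{-1}\otimes\zeta^{-1}).
\]
Identify $F\subset X$ and $E\subset W$ with the zero sections $\PP(\shO)$. The natural map $p\colon W\to X$ is the blow-up of $F$, with exceptional divisor $E$. With $\xi=\shO_X(1)$ we have
\begin{equation}\label{classes}
\omega_X\cong\omega_S\otimes\xi^{-r-1},\qquad \shO_W(E)\cong\xi\otimes L^{-1}\otimes\zeta^{-1}.
\end{equation}
Next form the relative projective cones
\[
Y=\Proj_S\Big(\bigoplus_{k\ge0}\pi_*L^k\otimes\Sym^kV^\vee\Big)[x_0],\qquad
X'=\Proj_{S\times\PP(V)}\Big(\bigoplus_{k\ge0}\pi_*L^k\boxtimes\zeta^k\Big)[x_0],
\]
where $\deg x_0=1$. These are normal varieties, and there is a commutative diagram
\[
\begin{tikzcd}[row sep=small]
& W\arrow[dl,swap,"p"]\arrow[dr,"q"]\\
X\arrow[dr,swap,"f"]\arrow[rr,dashed] && X'\arrow[dl,"f'"]\arrow[r] & \PP(V).\\
& Y
\end{tikzcd}
\]
The map $q$ contracts $E$ onto the vertex section $S\times\PP(V)$ of $X'$. The maps $f$ and $f'$ contract $F$ and $S\times\PP(V)$ onto the vertex section $S\subset Y$. Both are small, and all four maps are isomorphisms over $U=Y\setminus S$.

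The bundle $\xi$ is trivialized near $F$ by $x_0$, so it descends to a line bundle on $Y$ that is ample over $S$. By \eqref{classes}, $K_Y$ is Cartier and pulls back to $K_X$ and $K_{X'}$. Hence $K_W=q^*K_{X'}+(r-1)E$, and $X'$ is terminal. Its transversal singularity is the affine cone over a fibre of $\pi$. The bundle $L$ is $f$-ample, while its strict transform $\xi\otimes\zeta^{-1}$ is $f'$-antiample. So the diagram is a flop. It is elementary when $\rho(F/S)=1$, and then $X'$ is $\QQ$-factorial.

The group $SL(V)$ acts on the whole diagram. In particular, the morphism
\begin{equation}\label{phi}
\varphi\colon U\subset X'\longrightarrow\PP(V)
\end{equation}
is equivariant.

\subsection{Proof of Theorem~\ref{crit}(1)}
We show that $p_*q^*$ is fully faithful by the argument used for standard flops in \cite{BO95}. As $X'$ has rational singularities, $q^*$ is fully faithful on $\Perf(X')$. As $X'\to Y\times\PP(V)$ is finite, $\Perf(X')$ is generated by the objects
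\[
f'^*N\otimes\zeta^{-k},\qquad N\in\Perf(Y),\quad 0\le k\le r-1.
\]
Let $A$ and $A'$ be the pullbacks to $W$ of two of them, where $A$ has exponent $-k$. We must show that the cone of $p^*p_*A\to A$ has no morphisms to shifts of $A'$.

By \eqref{classes}, $A(-kE)$ is pulled back from $X$. Since $p_*\shO(kE)=\shO$, we get $p^*p_*A=A(-kE)$. The cone is therefore filtered by the objects $A(-jE)|_E$ with $0\le j<k$. By duality for $E\subset W$, the morphisms from such an object to $A'$ are computed by the cohomology on $E$ of $L^{-j-1}$ tensored with a complex pulled back from $S\times\PP(V)$. This cohomology vanishes, because $\pi_*L^{-m}=0$ for $1\le m\le r-1$ by Kodaira vanishing. \qed

\section{Proof of Theorem~\ref{fib}}\label{pffib}

Fix a very ample bundle $\shO_Z(1)$ and put $N=\varphi^*\shO_Z(1)$. The ring $B=\bigoplus_{m\ge0}H^0(Z,\shO(m))$ is generated in degree one. Let $\Lambda$ be the autoequivalence by which $\shO_Z(1)$ acts on $D(X)$, let $K$ be its kernel, and write $K^m$ for the convolution powers. The linear structure gives a homomorphism of graded algebras
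\[
\iota\colon B\longrightarrow R:=\bigoplus_{m\ge0}\Hom(\shO_\Delta,K^m),
\]
where the product in $R$ is convolution. Since restriction to $U$ is $Z$-linear, we have an isomorphism
\begin{equation}\label{overU}
K|_{X\times U}\cong\Delta_*N .
\end{equation}
It induces a homomorphism
\[
\rho\colon R\longrightarrow\bigoplus_{m\ge0}H^0(U,N^m),\qquad \rho\circ\iota=\varphi^*.
\]
Over $U$, the natural transformation defined by $a\in R_m$ is multiplication by $\rho(a)$.

We shall see that $G$ acts on $R$. The difficulty is that $\iota$ need not be equivariant. We will show that it is equivariant up to elements which act nilpotently on every object.

\subsection*{Step 1. The kernel is equivariant}
Conjugation by an autoequivalence preserves the subgroup $\Aut^0(X)\times\Pic^0(X)$ of the group of autoequivalences \cite[Th\'eor\`eme 4.18]{Rou}. As $G$ is perfect, every homomorphism from $G$ to $\Pic^0(X)$ is trivial. So for each $g\in G$ there is $g'\in\Aut^0(X)$ with $\Lambda g_*\cong g'_*\Lambda$.

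For $x\in U$ the object $\Lambda\shO_x$ is indecomposable and restricts to $\shO_x$ on $U$. Hence $\Lambda\shO_x\cong\shO_x$, and it follows that $g'=g$. By uniqueness of kernels \cite{Orl}, we have $(g\times g)^*K\cong K$ for all $g$.

We now linearize $K$, as Ploog \cite{Plo} does for finite groups. Since $K$ is invertible, $\Ext^i(K,K)\cong\Ext^i(\shO_\Delta,\shO_\Delta)$. This is $0$ for $i<0$ and $\CC$ for $i=0$. Let $\mu$ and $\mathrm{pr}$ be the action and the projection $G\times X\times X\to X\times X$. The direct image on $G$ of $\mathcal{H}om(\mu^*K,\mathrm{pr}^*K)$ is a perfect complex whose fibres have cohomology of constant dimension. Its zeroth cohomology sheaf is therefore a line bundle that commutes with base change. This bundle is trivial, since $\Pic(G)=0$. As $G$ is affine, a generating section gives an isomorphism $\mu^*K\cong\mathrm{pr}^*K$, which we normalize to be the identity over $1\in G$.

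The cocycle condition holds up to a unit on $G\times G$. Such a unit is constant, and by the normalization it equals $1$. Complexes without negative self-extensions satisfy flat descent \cite{Lie}. Thus $K$ comes from an object of $D([X\times X/G])$.

Consequently $G$ acts rationally on $R$ by graded algebra automorphisms. A line bundle on $U$ has at most one $G$-linearization, so \eqref{overU} and $\rho$ are equivariant.

\subsection*{Step 2. An invariant commutative subalgebra}
Call $y\in R_1$ \emph{balanced} if $y\star\mathrm{id}_K=\mathrm{id}_K\star y$ in $\Hom(K,K^2)$. A balanced element commutes with every $z\in R_1$, because
\[
y\star z=(y\star\mathrm{id}_K)\circ z=(\mathrm{id}_K\star y)\circ z=z\star y.
\]
The balanced elements form a $G$-invariant subspace. It contains $\iota(B_1)$, since the same identity holds in $\Perf(Z)$. Let $A\subset R$ be the subalgebra generated by the $G$-translates of $\iota(B_1)$. Then $A$ is commutative and $G$-invariant, and it contains $\iota(B)$.

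Every cohomological functor of finite type on $D(Z)$ is representable \cite{BVdB}. Applied to the functor which sends a complex on $Z$ to the morphisms from $\shO_\Delta$ to its kernel, this gives $M\in D(Z)$ and an isomorphism of $B$-modules
\[
R\cong\bigoplus_{m\ge0}\mathbb{H}^0(Z,M(m)).
\]
By Serre's theorems, $R$ is finite over $B$, and hence so is $A$. Thus $\Sigma=\Proj A$ is a projective $G$-scheme of dimension at most $\dim Z$.

Since $\rho$ is equivariant, $\rho(A)=\varphi^*B\cong B$. The ideal $I=\ker(\rho|_A)$ therefore defines an equivariant closed embedding $Z\subset\Sigma$. By dimension, $Z$ is an irreducible component. Every other component is $G$-invariant, because $G$ is connected, so it meets $Z$ in a proper invariant subset. This subset is empty, because $Z$ is homogeneous. Hence, as topological spaces,
\begin{equation}\label{split}
\Sigma=Z\sqcup\Sigma'
\end{equation}
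with $\Sigma'$ closed and possibly empty.

\subsection*{Step 3. Koszul objects}
Each $a\in A_d$ defines morphisms $a_C\colon C\to\Lambda^dC$, natural in $C\in D(X)$. They satisfy $a_{\Lambda C}=\Lambda(a_C)$, since $A$ is generated by balanced elements. We say that $a$ is \emph{nilpotent on $C$} if $(a^k)_C=0$ for some $k$, and we write $C/a=\Cone(a_C)$. The use of these objects in this step and the next follows the theory of supports in \cite{BIK}.

\begin{lemma}\label{koszul}
\leavevmode
\begin{enumerate}
\item The objects on which $a$ is nilpotent form a thick subcategory. It is stable under $\Lambda^{\pm1}$ and contains $C/a$ for every $C$.
\item Suppose that homogeneous elements $a_1,\dots,a_s$ of positive degree have no common zero on $\Sigma$, and that each is nilpotent on $C$ or on $C'$. Then $\Hom(C,C'[i])=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a^k$ vanishes on two vertices of a triangle, then $a^{2k}$ vanishes on the third. Stability under summands and under $\Lambda^{\pm1}$ is clear. Now consider the triangle
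\[
C\xrightarrow{a_C}\Lambda^dC\xrightarrow{u}C/a\xrightarrow{v}C[1].
\]
We have $a_{C/a}\circ u=\Lambda^d(u\circ a_C)=0$, so $a_{C/a}=w\circ v$ for some $w$. Then $(a^2)_{C/a}=\Lambda^d(w)\circ a_{C[1]}\circ v=0$.

(2) Consider the graded $A$-module
\[
\shM=\bigoplus_{m\ge0}\bigoplus_i\Hom(C,\Lambda^mC'[i]).
\]
By naturality, the action of $A$ can be computed on $C$ or on $C'$. So each $a_j$ acts nilpotently on $\shM$, and hence so does the irrelevant ideal $A_+$. By \cite{BVdB} again, $\shM\cong\bigoplus_{m\ge0}\mathbb{H}^*(Z,M'(m))$ for some $M'\in D(Z)$. This is a finite $B$-module on which $B_+$ acts nilpotently, so it vanishes in large degrees. Therefore $M'=0$ and $\shM=0$.
\end{proof}

\subsection*{Step 4. The ideal $I$ acts nilpotently}
Let $a_1,\dots,a_s$ be homogeneous generators of $I$. Let $b_1,\dots,b_t$ be homogeneous generators of the ideal of elements of $A_+$ that vanish on the set $\Sigma'$. By \eqref{split}, these $s+t$ elements have no common zero, and every product $a_jb_k$ is nilpotent in $A$.

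Let $\shD'$ consist of the objects on which all $a_j$ are nilpotent, and let $\shD''$ consist of those on which all $b_k$ are nilpotent. By Lemma~\ref{koszul}, these subcategories are completely orthogonal, and $\shD'\oplus\shD''$ is thick and stable under $\Lambda$.

We claim that $\shD'\oplus\shD''$ contains every object $C$. We use induction on the number of elements among the $a_j$ and $b_k$ that are not nilpotent on $C$. If $C$ lies in neither subcategory, choose $a=a_j$ and $b=b_k$ that are not nilpotent on it. For $l\gg0$ we have $(ab)^l=0$, so $C[1]$ is a summand of $C/(ab)^l$. By the octahedral axiom, $C/(ab)^l$ is an iterated extension of $\Lambda$-twists of $C/a$ and $C/b$. The induction hypothesis applies to both by Lemma~\ref{koszul}(1). This proves the claim.

Since $X$ is connected, $D(X)$ is indecomposable \cite[Example 3.2]{Bri99}. So it equals $\shD'$ or $\shD''$. For $x\in U$, some $b_k$ is nonzero at $\varphi(x)\in Z$, and hence $\shO_x\notin\shD''$. We conclude that $D(X)=\shD'$. In other words, each $a_j$ is nilpotent on every object.

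\subsection*{Step 5. An equivariant relation}
Let $T\subset G$ be a maximal torus and put $e=\chi(Z)$. The irreducible representation $B_1$ has $e$ distinct extremal weights $\chi_1,\dots,\chi_e$, and the Weyl group permutes them transitively. The corresponding weight vectors have no common zero on $Z$, since their zero locus is closed, $T$-invariant and contains no $T$-fixed point. Lift them along the equivariant surjection $A_1\to B_1$ to weight vectors $z_1,\dots,z_e\in A_1$.

The elements $a_j$ and $z_k$ together have no common zero on $\Sigma$. For any $C$, all of them are nilpotent on the iterated cone $C/z_1/\cdots/z_e$, by Step~4 and Lemma~\ref{koszul}(1). This cone is then zero by Lemma~\ref{koszul}(2). A kernel which kills every object is zero, so
\[
\Cone(z_e)\star\cdots\star\Cone(z_1)=0.
\]
Each $z_k$ is a $T$-equivariant morphism $\chi_k\otimes\shO_\Delta\to K$. In the convolution algebra $K_0^T(X\times X)$ we therefore have
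\begin{equation}\label{relation}
\prod_{k=1}^e\big([K]-\chi_k[\shO_\Delta]\big)=0.
\end{equation}

\subsection*{Step 6. Counting eigenvectors}
In each degree, $H_T^*(X,\CC)$ is computed by an $X$-bundle over a product of projective spaces. So it has a pure Hodge structure, and the Leray spectral sequence degenerates. It follows that
\[
\mathcal{H}_i=\prod_{p-q=i}H_T^{p,q}(X)
\]
is a free module of rank $h_i(X)$ over the power series ring $\CC[[\mathfrak t]]=\prod_jH_T^j(\mathrm{pt})$. The Weyl group acts on it semilinearly.

Let a class $\gamma\in K_0^T(X\times X)$ act by
\[
\alpha\longmapsto \mathrm{pr}_{2*}\big(\mathrm{ch}^T(\gamma)\cdot\mathrm{pr}_1^*(\alpha\cdot\mathrm{td}^T_X)\big).
\]
This operator preserves $\mathcal{H}_i$, because the classes involved are algebraic. By equivariant Riemann--Roch \cite{EG}, these operators define an action of the convolution algebra, in which $\chi_k[\shO_\Delta]$ acts as $\exp(\chi_k)$.

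Let $\kappa$ be the operator of $[K]$. It commutes with the Weyl group, since $K$ is $G$-equivariant. By \eqref{relation}, it is diagonalizable over the fraction field of $\CC[[\mathfrak t]]$, with eigenvalues among the distinct elements $\exp(\chi_1),\dots,\exp(\chi_e)$. The Weyl group permutes the $e$ spaces $\ker(\kappa-\exp(\chi_k))$ transitively, so they all have the same dimension. Hence $e$ divides $h_i(X)$. \qed

\section{Proof of Theorem~\ref{crit}: parts (2) and (3)}\label{pfcrit}

In both parts we will apply Theorem~\ref{fib} to $G=SL(V)$ and the morphism \eqref{phi}. Since $X$ is a $\PP^r$-bundle over $F$, its conclusion reads $r\mid(r+1)h_i(F)$, that is, $r\mid h_i(F)$.

\subsection{Equivalences over $Y$}
Let $\shC$ be an $X'$-linear category with a $Y$-linear equivalence $\shC\simeq D(X)$. Since $X'\times_YU=U$, there are $U$-linear equivalences
\[
\shC\otimes_{\Perf(X')}\Perf(U)\simeq\shC\otimes_{\Perf(Y)}\Perf(U)\simeq D(U).
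\]
Thus $D(X)$ acquires an $X'$-linear structure for which the restriction $D(X)\to D(U)$ is $X'$-linear. Restricting scalars along $X'\to\PP(V)$ gives the hypothesis of Theorem~\ref{fib}. This proves (2).

\subsection{Arbitrary equivalences}
Assume the hypotheses of (3). Then $(F,L)\not\cong(\PP^{r-1},\shO(1))$, so $X'$ is singular along its vertex section and $U$ is its smooth locus. Suppose that $\shC\simeq D(X)$. By uniqueness of enhancements \cite{LO}, we may identify $\shC$ with $D(X)$ as a dg category.

By uniqueness of Serre functors and of kernels, $\omega_{X'}$ acts with kernel $\Delta_*\omega_X$. Let
\[
\Gamma=\bigoplus_{m\ge0}H^0(Y,\omega_Y^{-m}),
\]
so that $Y=\Proj\Gamma$. This is also the anticanonical ring of $X$ and of $X'$. Through the $X'$-linear structure, a homogeneous element $s\in\Gamma$ acts as multiplication by some $\alpha(s)\in\Gamma$, and $\alpha$ is a graded algebra endomorphism. It is injective, because a nonzero $s$ acts nontrivially on $\shC_U=\Perf(U)$. Hence it is bijective, and it defines an automorphism of $Y$.

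This automorphism lifts to $X$. Indeed, $X$ and $X'$ are the only small projective $\QQ$-factorial modifications of $Y$, and only $X$ is smooth. After composing our equivalence with the lift or its inverse, we may assume that $\alpha$ induces the identity of $Y$.

Now let $s\in\Gamma$ be homogeneous and vanish at the vertex. The affine sets $Y_s$ cover $U$. The kernels of $\shC\to\shC_{Y_s}$ and of $D(X)\to D(Y_s)$ agree, since both consist of the objects on which $s$ is nilpotent. So do the kernels of the two restrictions to $U$. We obtain an equivalence
\[
\Theta\colon\Perf(U)=\shC_U\longrightarrow D(U)
\]
compatible with these restrictions. It induces an autoequivalence of each $\Perf(Y_s)$ that commutes with multiplication by functions.

An invertible complex of bimodules over a commutative domain is a shift of an invertible bimodule \cite{RZ}, and here the two module structures agree. So the kernel of $\Theta$ is a shifted line bundle on the diagonal, and $\Theta$ is $U$-linear. The restriction $D(X)\to D(U)$ is therefore $X'$-linear. Theorem~\ref{fib} now gives $r\mid h_i(F)$ for all $i$, a contradiction. \qed

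\section{Minimal models}\label{minimal}

\subsection{Change of neighbourhood}
The group action was essential in Section~\ref{pffib}, but minimal models have no such action. The next lemma shows that it suffices to have one on a local model.

\begin{lemma}\label{etale}
Let $X\to Y\leftarrow X'$ be as in Section~\ref{flops}. Let $Y_1\to Y$ be an \'etale morphism of varieties which is an isomorphism over $S\subset Y$. Put $X_1=X\times_YY_1$ and $X_1'=X'\times_YY_1$. If $D(X_1)$ lifts to $X_1'$ over $Y_1$, then $D(X)$ lifts to $X'$.
\end{lemma}

\begin{proof}
We pass to ind-completions. Presentable module categories over $D_{qc}(B)$ satisfy \'etale descent in $B$ \cite{Gai}. In particular, they can be glued along elementary Nisnevich squares.

Let $\shC_1$ be a module over $D_{qc}(X_1')$ with a $Y_1$-linear equivalence $\shC_1\simeq D_{qc}(X_1)$. Put $U_1=U\times_YY_1$. The equivalence identifies the restriction of $\shC_1$ to $U_1$ with $D_{qc}(U_1)$. We use this identification to glue $\shC_1$ and $D_{qc}(U)$ along the square $X_1'\to X'\leftarrow U$. The result is a module $\shC$ over $D_{qc}(X')$.

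As a module over $D_{qc}(Y)$, the category $\shC$ has the same gluing data for the square $Y_1\to Y\leftarrow U$ as $D_{qc}(X)$. So the two are $Y$-linearly equivalent. Perfect complexes on $X'$ are dualizable, so their action preserves compact objects. Passing to compact objects proves the lemma.
\end{proof}

\subsection{A quadric surface bundle}
Let $n\ge5$ and $g\in\{1,3\}$. Let $S$ be a product of $n-4$ smooth projective curves of genus $g$. Choose a line bundle $\theta$ of order four pulled back from the first factor, and put $\eta=\theta^2$. Define
\[
F=\{x_1^2+x_2^2+x_3^2+x_4^2=0\}\subset\PP_S(\shO^{\oplus3}\oplus\eta),\qquad L=\shO_F(1)\otimes\theta .
\]
By adjunction $\omega_{F/S}\cong\shO_F(-2)\otimes\eta\cong L^{-2}$, so $r=2$. The bundle $L^4$ is generated by the sections $x_j^4$.

Let $\widetilde S\to S$ be the \'etale double cover defined by $\eta$. Then $F$ is the quotient of $\widetilde S\times\PP^1\times\PP^1$ by a free involution which exchanges the two rulings. Hence $\rho(F/S)=1$. As a representation of $\mathbb{Z}/2$, the cohomology of the quadric is the sum of two trivial representations and the regular one. Therefore $h_i(F)=2h_i(S)+h_i(\widetilde S)$, and in particular
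\[
h_{n-4}(F)=2g^{n-4}+(2g-1)g^{n-5}.
\]
This number is odd. By Theorem~\ref{crit}(2), the associated elementary flop $X\to Y\leftarrow X'$ of $n$-folds has properties (1)--(3) of Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{main}}
It remains to arrange the canonical class. Put $d=4$ if $g=1$, and $d=8$ if $g=3$. The bundle $\xi^d$ is globally generated, because $L^d$ is. Let $\widetilde Y\to Y$ be the cyclic cover obtained by taking the $d$-th root of a general section of $\xi^d$. Let
\[
\widetilde X\longrightarrow\widetilde Y\longleftarrow\widetilde X'
\]
be the base change of the flop.

The section restricts to a nonzero constant on $S\subset Y$. So the cover is \'etale near $S$, and the preimage of $S$ consists of $d$ disjoint copies of it. By Bertini's theorem, $\widetilde X$ is smooth and connected, and properties (1) and (2) are inherited.

Let $Y_1\subset\widetilde Y$ be the complement of the ramification divisor and of all but one of the copies of $S$. A lift of $D(\widetilde X)$ to $\widetilde X'$ would restrict to a lift over $Y_1$. By Lemma~\ref{etale}, $D(X)$ would then lift to $X'$, which is false. This proves (3).

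By \eqref{classes} and the ramification formula,
\[
\omega_{\widetilde X}\cong\omega_S\otimes\xi^{d-4}.
\]
For $g=1$ this bundle is trivial. For $g=3$ it is the pullback of an ample bundle on $\widetilde Y$. In that case $\widetilde X$ is minimal of general type, with canonical model $\widetilde Y$.

Finally we check that the flop is elementary. The contracted curves in any one copy of $F$ are numerically proportional, and the deck group permutes the copies transitively. So it suffices to show that the deck group acts trivially on $H_2(\widetilde X_s,\CC)\cong H^6(\widetilde X_s,\CC)$, where $\widetilde X_s$ is the smooth fourfold over a general point $s\in S$.

Let $X_s^\circ\to Y_s^\circ$ be the restriction of $f$ to the complement of the branch divisor in the fibre over $s$. Each nontrivial eigenspace of the deck group has the form $H^6(X_s^\circ,f^*\mathcal L)$ for a rank one local system $\mathcal L$ on $Y_s^\circ$. The variety $Y_s^\circ$ is affine of dimension four, so $H^6(Y_s^\circ,\mathcal L)=0$. The higher direct images of $f^*\mathcal L$ are supported at the vertex and vanish in degrees above four. By the Leray spectral sequence, the eigenspace is zero. \qed

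\end{document}
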